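\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CalB}{\mathcal{B}}
\newcommand{\CalD}{\mathcal{D}}
\newcommand{\CalP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Packings and the ergodic theorem for Delone systems]
{Packings by cubes and the ergodic theorem for Delone dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the ergodic theorem of Lenz and Stollmann for almost
additive Banach space valued functions on the patterns of a Delone dynamical
system. It consists in averaging one inequality over packings by cubes, and it
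needs neither minimality nor aperiodicity. Uniform convergence of the
integrated density of states follows.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

The subject of this note is an ergodic theorem for Delone dynamical systems,
the standard models of quasicrystals. Lenz and Stollmann \cite{LS} showed that
a minimal system of finite local complexity is uniquely ergodic exactly when
every almost additive function from its patterns to a Banach space has a mean.
From this they deduced that the integrated density of states of a finite range
operator is a uniform limit of normalized eigenvalue counting functions. This
goes beyond weak convergence, because the limit can have jumps \cite{KLS}.

Earlier theorems of this kind are due to Geerse and Hof \cite{GH} for
substitution tilings and to Lenz \cite{Len} for subshifts. The proof in
\cite{LS} builds a substitute for the hierarchy of a substitution. It takes the
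Voronoi cells of the occurrences of larger and larger patterns, shows by convex
geometry that they form van Hove sequences, and removes periods by passing to
auxiliary colored systems.

On $\ZZ^d$ there is an easier way. Lenz, M\"uller and Veseli\'c \cite{LMV},
building on \cite{Len}, cut a large set along a grid of cubes and average over
the positions of the grid. This is the work closest to ours, and we take the
average over grids from it. Extensions to amenable groups are given in
\cite{LSV,PS,Pog}; the last two rely on Ornstein--Weiss quasi-tilings. Uniform
convergence of the integrated density of states has also been obtained without
a Banach space valued ergodic theorem, by Elek \cite{Ele} and by Lenz and
Veseli\'c \cite{LV}.

The argument of \cite{LMV} does not apply to Delone sets as it stands. A cube
moving through a Delone set shows uncountably many patterns, and an almost
additive function need not even depend measurably on the position of the cube.
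Moreover, the error term is not assumed to be bounded by a multiple of the
volume, so the fragments of cubes along the boundary are not under control.

Our point is that both difficulties disappear if one packs instead of tiling.
We put into each cell of the grid a slightly smaller cube. The room left over
lets us move this cube until it shows a pattern from a fixed finite list.
Everything outside the cubes is treated as a single piece, whose shape plays no
role (Lemma \ref{packing}). Averaging over these packings shows that an almost
additive function is, up to a small error, the integral of a continuous
function along an orbit (Proposition \ref{approx}). No derived Delone sets,
Voronoi cells, colorings or pattern frequencies occur, and periodic and
nonminimal systems need no separate treatment.

Approximation by additive quantities is a familiar strategy. It underlies the
asymptotically additive sequences of Feng and Huang \cite{FH} (see also Cuneo
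\cite{Cun}), and Brice\~no and Iommi \cite{BI} carry it out for almost additive
set maps on countable residually finite amenable groups. Lemmas \ref{matching}
and \ref{oxtoby} below are standard, and the application to operators follows
\cite{LS,LS2}. We include the proofs, so that only textbook facts are quoted.

Section \ref{Setting} contains the definitions and the two theorems. The
packings are constructed and averaged in Section \ref{Packing}. Section
\ref{Ergodic} derives the ergodic theorem, and Section \ref{IDS} treats the
integrated density of states.

\section{Setting and results}\label{Setting}

Here we recall the framework of \cite{LS} and state what will be proved.

We write $B(x,s)$ for the closed ball in $\RR^d$ with center $x$ and radius
$s$, and $|Q|$ for Lebesgue measure. A \emph{Delone set} is a uniformly
discrete and relatively dense subset of $\RR^d$. The closed subsets of $\RR^d$
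form a compact metrizable space in the \emph{natural} (Chabauty--Fell)
topology, and the translations $T_t\omega=\omega+t$ act continuously on it.
Convergence $\omega_n\to\omega$ of nonempty sets means that
\begin{itemize}
\item[(C1)] every point of $\omega$ is the limit of a sequence
$x_n\in\omega_n$, and
\item[(C2)] every accumulation point of a sequence $x_n\in\omega_n$ lies in
$\omega$.
\end{itemize}

\begin{definition}
A \emph{Delone dynamical system} $(\Omega,T)$ is a nonempty, closed,
translation invariant set $\Omega$ of Delone sets. It has \emph{finite local
complexity}, and is then called a \emph{DDSF}, if for each $s>0$ there are only
finitely many sets $(\omega-p)\cap B(0,s)$ with $p\in\omega\in\Omega$. It is
\emph{uniquely ergodic} if it has exactly one invariant probability measure.
\end{definition}

For $\omega\in\Omega$ and a bounded measurable set $Q$, the pair
$\omega\wedge Q=(\omega\cap Q,Q)$ is a \emph{pattern} with support $Q$. Its
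class modulo translation is $P=[\omega\wedge Q]$, and $|P|=|Q|$. The set of all
these classes is $\CalP(\Omega)$. We write $P=\oplus_{i=1}^k P_i$ if there are
representatives $(\Lambda,Q)$ and $(\Lambda_i,Q_i)$ with
$\Lambda=\bigcup\Lambda_i$ and $Q=\bigcup Q_i$, where the $Q_i$ are disjoint up
to their boundaries, i.e., none of them meets the interior of another.

For $h>0$ let
$$\partial^hQ=\{x: B(x,h)\cap\partial Q\neq\emptyset\},\qquad
Q^{-h}=Q\setminus\partial^hQ=\{x: B(x,h)\subset\inte Q\}.$$
Bounded measurable sets $Q_n$ of positive measure form a \emph{van Hove
sequence} if $|\partial^hQ_n|/|Q_n|\to0$ for every $h>0$. (The boundary layer
of width $h$ used in \cite{LS} lies between $\partial^{h/2}Q$ and
$\partial^hQ$, so the two definitions agree.) A sequence of pattern classes is
van Hove if the supports are.

\begin{definition}
A function $F$ from $\CalP(\Omega)$ to a Banach space $\CalB$ is \emph{almost
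additive} if there are $D>0$ and $b:\CalP(\Omega)\to[0,\infty)$ such that
\begin{itemize}
\item[(A1)] $\|F(\oplus_{i=1}^kP_i)-\sum_{i=1}^kF(P_i)\|\le\sum_{i=1}^k b(P_i)$,
\item[(A2)] $\|F(P)\|\le D|P|+b(P)$,
\item[(A3)] $b(P_1)\le b(P)+b(P_2)$ if $P=P_1\oplus P_2$,
\item[(A4)] $b(P_n)/|P_n|\to0$ along every van Hove sequence $(P_n)$.
\end{itemize}
\end{definition}

The main result is Theorem 1 of \cite{LS}, without the hypotheses of minimality
and aperiodicity.

\begin{theorem}\label{BET}
For a DDSF $(\Omega,T)$ the following are equivalent.
\begin{itemize}
\item[(i)] $(\Omega,T)$ is uniquely ergodic.
\item[(ii)] For every almost additive $F$ with values in a Banach space and
every van Hove sequence $(P_n)$ in $\CalP(\Omega)$, the sequence
$F(P_n)/|P_n|$ converges.
\end{itemize}
\end{theorem}

The limit in (ii) is the same for all van Hove sequences, since two of them can
be interlaced. Taking $P_n=[\omega_n\wedge Q_n]$ with arbitrary $\omega_n$, we
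see that $F([\omega\wedge Q_n])/|Q_n|$ converges uniformly in $\omega$.

We turn to operators.

\begin{definition}
A family $A=(A_\omega)_{\omega\in\Omega}$ of operators on the spaces
$\ell^2(\omega)$ has \emph{finite range} if there is $s>0$ such that
$A_\omega(x,y)=0$ for $\|x-y\|\ge s$, and $A_\omega(x,y)$ is determined by
$y-x$ and the intersection of $\omega-x$ with $B(0,s)\cup B(y-x,s)$.
\end{definition}

Let $A$ be selfadjoint and of finite range. We denote by $n(A_\omega,Q)(E)$ the
number of eigenvalues $\le E$, with multiplicity, of the restriction
$A_\omega|_Q$ to $\ell^2(\omega\cap Q)$. Fix a continuous $u\ge0$ on $\RR^d$
with compact support and integral $1$. For an invariant probability measure
$\mu$, the \emph{density of states} is the measure $\rho^A$ on $\RR$ given by
$$\rho^A(\varphi)=\int_\Omega\sum_{x\in\omega}u(x)\,\varphi(A_\omega)(x,x)\,
d\mu(\omega),\qquad\varphi\in C(\RR).$$
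The next result is Theorem 3 of \cite{LS}, again without minimality.

\begin{theorem}\label{density}
Let $(\Omega,T)$ be a uniquely ergodic DDSF, let $A$ be selfadjoint and of
finite range, and let $(Q_n)$ be a van Hove sequence. Then
$$\lim_{n\to\infty}\ \sup_{\omega\in\Omega}\ \sup_{E\in\RR}\
\Bigl|\frac{n(A_\omega,Q_n)(E)}{|Q_n|}-\rho^A((-\infty,E])\Bigr|=0.$$
\end{theorem}

\section{Packing Delone sets with cubes}\label{Packing}

The goal of this section is Proposition \ref{approx}. Throughout, $(\Omega,T)$
is a DDSF and $F$ is almost additive. No invariant measure is involved yet.

Finite local complexity enters through the well known fact that nearby Delone
sets agree on a large region after a small shift (compare \cite{LMS}).

\begin{lemma}\label{matching}
If $\omega_n\to\omega$ in $\Omega$ and $K\subset\RR^d$ is bounded, there are
$t_n\to0$ with $(\omega_n-t_n)\cap K=\omega\cap K$ for all large $n$.
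\end{lemma}

\begin{proof}
Take $p\in\omega$. By (C1) there are $t_n\to0$ with $p\in\omega_n-t_n$. By
finite local complexity, the union $Z$ of all members of $\Omega$ that contain
$p$ has finitely many points in each ball. The sets $\omega_n-t_n$ and their
limit $\omega$ lie in $Z$. Hence, by (C1) and (C2), each of the finitely many
points of $Z\cap K$ eventually belongs to $\omega_n-t_n$ if it belongs to
$\omega$, and eventually does not if it does not.
\end{proof}

Almost additivity enters through the following inequality.

\begin{lemma}\label{packing}
Let $Q_1,\dots,Q_k$, $k\ge0$, be disjoint measurable subsets of $Q$, and put
$P=[\omega\wedge Q]$ and $P_i=[\omega\wedge Q_i]$. Then
$$\Bigl\|F(P)-\sum_{i}F(P_i)\Bigr\|\le
D\Bigl(|P|-\sum_{i}|P_i|\Bigr)+2b(P)+3\sum_{i}b(P_i).$$
\end{lemma}

\begin{proof}
Let $S=[\omega\wedge(Q\setminus\bigcup_i Q_i)]$. Removing the $Q_i$ from $Q$
one at a time and using (A3) at each step, we get $b(S)\le b(P)+\sum_ib(P_i)$.
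As $P=S\oplus P_1\oplus\dots\oplus P_k$, (A1) and (A2) bound the left side by
$D|S|+2b(S)+\sum_ib(P_i)$.
\end{proof}

We now average this inequality. All vector valued integrals below are taken in
finite dimensional spaces.

\begin{prop}\label{approx}
For every $\varepsilon>0$ there are $c,h>0$ and a continuous map $g$ from
$\Omega$ to a finite dimensional subspace of $\CalB$ such that, for all
$\omega\in\Omega$ and all bounded measurable $Q$,
$$\Bigl\|F([\omega\wedge Q])-\int_Qg(\omega-x)\,dx\Bigr\|\le
4\varepsilon|Q|+2b([\omega\wedge Q])+c\,|\partial^hQ|.$$
\end{prop}

\begin{proof}
Let $C=[0,L)^d$ and $W=[-1,L+1)^d$, with $L$ so large that
\begin{equation}\label{choice}
D\Bigl(1-\frac{|C|}{|W|}\Bigr)\le\varepsilon\qquad\text{and}\qquad
b([\sigma\wedge C])\le\varepsilon|C|\quad\text{for all }\sigma\in\Omega.
\end{equation}
The second condition holds for all large $L$, since counterexamples with
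$L\to\infty$ would form a van Hove sequence violating (A4). Choose $h$ with
$W\subset B(0,h)$.

By Lemma \ref{matching}, each $\sigma\in\Omega$ has an open neighborhood all of
whose members show the pattern class $[\sigma\wedge C]$ on some translate of
$C$ inside $W$. Finitely many of these neighborhoods, belonging to
$\sigma_1,\dots,\sigma_m$, cover $\Omega$. Let $\chi_1,\dots,\chi_m$ be a
subordinate continuous partition of unity, and set
$$P_j=[\sigma_j\wedge C],\qquad g=\frac1{|W|}\sum_{j=1}^m\chi_j\,F(P_j).$$
Thus, if $\chi_j(\omega-x)>0$, then $\omega$ shows $P_j$ on a translate of $C$
inside $x+W$.

Fix $P=[\omega\wedge Q]$. For $t\in W$ let $X_t=(t+(L+2)\ZZ^d)\cap Q^{-h}$. The
cells $x+W$, $x\in X_t$, are disjoint subsets of $Q$. For each $x\in X_t$ pick
an index $j(x)$ at random, taking the value $j$ with probability
$\chi_j(\omega-x)$. Then each cell $x+W$ contains a copy of $P_{j(x)}$. Since
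$|C|\,\sharp X_t\le|Q|$, Lemma \ref{packing} and \eqref{choice} give
\begin{equation}\label{one}
\Bigl\|F(P)-\sum_{x\in X_t}F(P_{j(x)})\Bigr\|\le
D\bigl(|Q|-|C|\,\sharp X_t\bigr)+2b(P)+3\varepsilon|Q|.
\end{equation}
Take the expectation over the indices, and then the mean over $t\in W$. The
first operation turns $F(P_{j(x)})$ into $|W|\,g(\omega-x)$. For the second, we
have $\int_W\sum_{x\in X_t}v(x)\,dt=\int_{Q^{-h}}v(x)\,dx$ for continuous $v$,
because $W$ is a fundamental domain of $(L+2)\ZZ^d$. By convexity of the norm,
\eqref{one} becomes
$$\Bigl\|F(P)-\int_{Q^{-h}}g(\omega-x)\,dx\Bigr\|\le
D\Bigl(|Q|-\frac{|C|}{|W|}|Q^{-h}|\Bigr)+2b(P)+3\varepsilon|Q|.$$
As $Q\setminus Q^{-h}\subset\partial^hQ$, the claim follows from \eqref{choice}
with $c=D+\max\|g\|$.
\end{proof}

\section{The ergodic theorem}\label{Ergodic}

To pass from Proposition \ref{approx} to Theorem \ref{BET} we only need the
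classical ergodic theorem for continuous functions (see Oxtoby \cite{Oxt}).

\begin{lemma}\label{oxtoby}
$(\Omega,T)$ has an invariant probability measure $\mu$. If it is unique, then
$|Q_n|^{-1}\int_{Q_n}f(\omega_n-x)\,dx\to\mu(f)$ for all $f\in C(\Omega)$, all
van Hove sequences $(Q_n)$ and all $\omega_n\in\Omega$.
\end{lemma}

\begin{proof}
The averages define probability measures on the compact metrizable space
$\Omega$. They have weak limit points, and each of these is invariant because
the symmetric difference of $Q_n$ and $Q_n+t$ lies in $\partial^{\|t\|}Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BET}, {\rm (i)}$\Longrightarrow${\rm (ii)}]
Let $P_n=[\omega_n\wedge Q_n]$ be a van Hove sequence. Given $\varepsilon>0$,
take $g$ from Proposition \ref{approx}. By (A4) and Lemma \ref{oxtoby}, applied
to the finitely many coordinates of $g$,
$$\limsup_{n\to\infty}\Bigl\|\frac{F(P_n)}{|P_n|}-\int_\Omega g\,d\mu\Bigr\|
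\le4\varepsilon.$$
So $F(P_n)/|P_n|$ is a Cauchy sequence, and it converges.
\end{proof}

For the converse, and for the next section, we have to produce almost additive
functions. The following observations serve both purposes.

\begin{lemma}\label{boundary}
Let $s>0$ and $\kappa\ge0$.
\begin{itemize}
\item[(a)] If $[\omega\wedge Q]=\oplus_iP_i$, with supports $Q_i$ and
$Q=\bigcup Q_i$, then the representative of $P_i$ agrees with $\omega$ on
$\inte Q_i$. The sets $Q_i^{-s}$ are disjoint subsets of $Q^{-s}$, and the rest
of $Q^{-s}$ is covered by the sets $\partial^sQ_i$.
\item[(b)] The function $b([\omega\wedge Q])=\kappa|\partial^sQ|$ satisfies
{\rm (A3)} and {\rm (A4)}.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) and (A4) restate the definitions. For (A3), let $Q=Q_1\cup Q_2$ be
disjoint up to boundaries. A point outside $\partial Q\cup\partial Q_2$ lies in
one of the open sets $\inte Q_2$, $\RR^d\setminus\overline Q$ and
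$\inte Q\setminus\overline{Q_2}$. The first two miss $Q_1$, and the third is
contained in $Q_1$. Hence $\partial Q_1\subset\partial Q\cup\partial Q_2$, and
so $\partial^sQ_1\subset\partial^sQ\cup\partial^sQ_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BET}, {\rm (ii)}$\Longrightarrow${\rm (i)}]
Call a real $f\in C(\Omega)$ \emph{local} if, for some $s>0$, $f(\omega)$
depends only on $\omega\cap B(0,s)$. The local functions form a unital algebra.
It separates points, as it contains $\omega\mapsto\sum_{x\in\omega}\psi(x)$ for
all real $\psi\in C_c(\RR^d)$. By the Stone--Weierstrass theorem it is dense.

For local $f$ put $F([\omega\wedge Q])=\int_{Q^{-s}}f(\omega-x)\,dx$. The
integral involves only $\omega\cap\inte Q$ and is unchanged if $\omega$ and $Q$
are translated together. So $F$ is well defined, and by Lemma \ref{boundary} it
is almost additive with $b=\|f\|_\infty|\partial^sQ|$ and $D=\|f\|_\infty+1$.
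By (ii), the averages $n^{-d}\int_{[0,n)^d}f(\omega-x)\,dx$ converge for every
$\omega$ to a number that does not depend on $\omega$. By dominated convergence
this number equals $\mu(f)$ for every invariant probability measure $\mu$.
Hence there is only one such measure.
\end{proof}

\begin{remark}
The proof also covers the two variants in \cite[Section 2]{LS}.

(a) Proposition \ref{approx} holds for seminorms. If $F$ is almost additive for
each seminorm in a family defining a complete locally convex space, then under
(i) the sequence $F(P_n)/|P_n|$ is Cauchy for each of them, and so converges.

(b) Suppose that set functions $F_\omega(Q)$ satisfy (A1)--(A4) with one $D$
and one translation invariant error $b(Q)$, and that
$\|F_\omega(Q)-F_{\omega'}(Q')\|\le b(Q)$ whenever
$[\omega\wedge Q]=[\omega'\wedge Q']$. Using $F_{\sigma_j}(C)$ in place of
$F(P_j)$ adds at most $\varepsilon|Q|$ to the right side of \eqref{one}. So
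under (i), $F_\omega(Q_n)/|Q_n|$ converges uniformly in $\omega$.
\end{remark}

\section{Uniform convergence of the integrated density of states}\label{IDS}

It remains to deduce Theorem \ref{density}. Let $A$ be selfadjoint and of
finite range $s$, and let $\CalD$ be the Banach space of bounded right
continuous functions on $\RR$ with the supremum norm.

By finite local complexity there is $r>0$ such that, for every $\omega$, the
balls $B(x,r)$, $x\in\omega$, are disjoint. With $\kappa=|B(0,r)|^{-1}$ this
gives
\begin{equation}\label{count}
\sharp(\omega\cap\partial^hQ)\le\kappa|\partial^{h+r}Q|,\qquad
\sharp(\omega\cap Q)\le\kappa\bigl(|Q|+|\partial^rQ|\bigr).
\end{equation}
The entries of the $A_\omega$ take finitely many values, and the number of
nonzero entries in a row is bounded. Hence
$M=\sup_\omega\|A_\omega\|$ is finite. Finally, by Cauchy's interlacing theorem
\cite[Section 4.3]{HJ}, deleting $k$ rows and the corresponding columns of a
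Hermitian matrix changes its eigenvalue counting function by at most $k$ at
every point.

\begin{lemma}\label{AAT}
The function $F^A([\omega\wedge Q])=n(A_\omega,Q^{-s})\in\CalD$ is almost
additive with $D=\kappa$ and $b([\omega\wedge Q])=\kappa|\partial^{s+r}Q|$.
Moreover,
$\|n(A_\omega,Q)-F^A([\omega\wedge Q])\|_\infty\le b([\omega\wedge Q])$.
\end{lemma}

\begin{proof}
The matrix of $A_\omega$ on $Q^{-s}$ is determined by $\omega\cap\inte Q$ in a
translation invariant way, so $F^A$ is well defined. Properties (A3) and (A4)
are Lemma \ref{boundary}(b), and (A2) follows from \eqref{count}. In the
situation of Lemma \ref{boundary}(a), different sets $Q_i^{-s}$ are at distance
at least $s$. So the restriction of $A_\omega$ to their union is a direct sum,
with counting function $\sum_iF^A(P_i)$. It arises from the restriction to
$Q^{-s}$ by deleting at most $\sum_i\sharp(\omega\cap\partial^sQ_i)$ rows and
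columns. Interlacing and \eqref{count} now give (A1), and they give the last
assertion in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
By Theorem \ref{BET} and Lemma \ref{AAT}, the functions
$n(A_\omega,Q_n)/|Q_n|$ converge to some $N\in\CalD$, uniformly in $\omega$. We
identify $N$ by its moments, as in \cite{LS2}.

Let $\varphi$ be a polynomial. Choose $h\ge(1+\deg\varphi)s$ such that $B(0,h)$
contains the support of $u$. Expanding the powers of $A_\omega$, we see that
$\varphi(A_\omega)(x,x)$ depends only on $(\omega-x)\cap B(0,h)$, and that it
equals $\varphi(A_\omega|_Q)(x,x)$ for $x\in\omega\cap Q^{-h}$. By Lemma
\ref{matching}, the function
$a(\omega)=\sum_{x\in\omega}u(x)\varphi(A_\omega)(x,x)$ is therefore
continuous, and
$$\int_Qa(\omega-t)\,dt=\sum_{x\in\omega}\varphi(A_\omega)(x,x)
\int_Qu(x-t)\,dt.$$
The last integral lies in $[0,1]$. It is $1$ for $x\in Q^{-h}$ and $0$ for
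$x\notin Q\cup\partial^hQ$. Consequently,
$$\Bigl|\tr\varphi(A_\omega|_Q)-\int_Qa(\omega-t)\,dt\Bigr|\le
2\max_{[-M,M]}|\varphi|\cdot\sharp(\omega\cap\partial^hQ).$$
By \eqref{count} and Lemma \ref{oxtoby},
$|Q_n|^{-1}\tr\varphi(A_\omega|_{Q_n})\to\mu(a)=\rho^A(\varphi)$. All measures
involved are supported in $[-M,M]$, so the normalized eigenvalue counting
measures converge weakly to $\rho^A$. Thus $N(E)=\rho^A((-\infty,E])$ whenever
$E$ is not an atom of $\rho^A$. Both sides are right continuous, so they agree
everywhere.
\end{proof}

\end{document}
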